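\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\px}{\partial_x}
\newcommand{\Ub}{\bar U}
\newcommand{\Ut}{\tilde U}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Nonlinear stability of viscous shock waves\\ without genuine coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that spectral stability implies nonlinear stability for viscous shock
profiles of arbitrary amplitude in hyperbolic--parabolic systems that violate
the genuine coupling condition of Shizuta and Kawashima. Such systems carry
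waves that never decay. Assuming that these waves are weakly linearly
degenerate and do not travel at the speed of a diffusion wave, we obtain
pointwise bounds and convergence to a translate of the profile plus outgoing
undamped waves. For a viscous polytropic gas without heat conduction and with
$1<\gamma\le3$, an exact identity verifies the spectral condition, so that
every shock of this gas is stable. The main tool is the cancellation along
characteristic directions due to Liu, in the form given by Howard, Raoofi and
Zumbrun. It makes the damped part of the solution integrable in time along
undamped characteristics.
\end{abstract}

\section{Introduction}

The stability theory of strong viscous shocks rests on a reduction to spectral
information. Zumbrun and Howard \cite{ZH} and Mascia and Zumbrun
\cite{MaZ1,MaZ2} showed that a condition on the Evans function implies
nonlinear stability. Howard, Raoofi and Zumbrun \cite{HRZ} then recovered, in
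this generality, the pointwise description found by Liu \cite{Liu97} for weak
shocks; see also \cite{Ra,RZ,LZ2}. All of this work requires \emph{genuine
coupling} \cite{SK}: at the endstates, no eigenvector of the convection matrix
lies in the kernel of the viscosity matrix.

Genuine coupling fails for a viscous gas that does not conduct heat, in which
entropy disturbances at constant pressure persist forever. Constant states of
this gas were treated by Liu and Zeng \cite{LZ1}, and the analogous failure for
relaxation systems was studied in \cite{Ze,MNa,QW}. For shocks, the closest
result is the recent work of Guo, Li, Wu and Xu \cite{GLWX} on weak
shock--rarefaction patterns in the same gas. To our knowledge, there has been
no general stability theorem for shocks without genuine coupling, and no result
for strong shocks in this gas. We prove both.

Consider a standing profile
\begin{equation}
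\Ut=\Ub(x),\qquad \lim_{x\to\pm\infty}\Ub(x)=U_\pm,
\end{equation}
of a system
\begin{equation}\label{main}
\Ut_t+A(\Ut)\Ut_x=B(\Ut)\Ut_{xx}+Q(\Ut)(\Ut_x,\Ut_x),
\end{equation}
where $\Ut=(\Ut^I,\Ut^{II})\in\R^{n-r}\times\R^r$, $r\ge1$, and $Q$ is symmetric
bilinear. This is the form that viscous conservation laws take in the normal
variables of Kawashima \cite{Ka}. We make the structural assumptions:

\medskip\noindent
(A1)\quad $B=\operatorname{diag}(0,b)$. The block $Q^I(\xi,\xi)$ depends only on
$\xi^{II}$, and $Q(\xi,\xi)=0$ if $\xi^{II}=0$.

\smallskip\noindent
(A2)\quad There is a smooth symmetric matrix
$S=\operatorname{diag}(S_{11},S_{22})>0$ such that $S_{11}A_{11}$ is symmetric,
$S_{22}b$ is symmetric positive definite, and $SA$ is symmetric at $U_\pm$.

\medskip
Write $A_\pm=A(U_\pm)$, $B_\pm=B(U_\pm)$. Let $N^\pm=\bigoplus_{i\ge1}N_i^\pm$ be
the span of the eigenvectors of $A_\pm$ that lie in $\ker B_\pm$, where
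$N^\pm_i$ collects those with eigenvalue $\nu_i^\pm$. These are the
\emph{undamped modes}; genuine coupling means that $N^\pm=\{0\}$. Let $Z^\pm$ be
the $S(U_\pm)$-orthogonal complement of $N^\pm$. It is invariant under $A_\pm$
and $B_\pm$. Denote by $a_k^\pm$ the eigenvalues of $A_\pm$ on $Z^\pm$. Our
technical hypotheses are:

\medskip\noindent
(H0)\quad The coefficients are smooth near the closure of the range of $\Ub$.
The profile is nonconstant, and $\Ub-U_\pm$ and its derivatives are
$O(e^{-4\eta|x|})$ as $x\to\pm\infty$, for some $\eta>0$.

\smallskip\noindent
(H1)\quad The eigenvalues $a_l^*$ of $A_{11}$ have constant multiplicity, are
nonzero, and have a common sign. Reflecting $x$ if necessary, we take them
negative.

\smallskip\noindent
(H2)\quad The $a_k^\pm$ are simple, nonzero, and different from the $\nu_i^\pm$.

\smallskip\noindent
(H3)\quad $A(U_\pm+\xi)\xi'=\nu_i^\pm\xi'$ for all $\xi,\xi'\in N_i^\pm$ with
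$\xi$ small.

\begin{remark}
By (A1) and (H3), $U_\pm+w(x-\nu_i^\pm t)$ solves \eqref{main} for every small
$w:\R\to N_i^\pm$. This is a form of the weak linear degeneracy of \cite{LZK}.
If the speed varied along such a wave, it would obey the inviscid Burgers
equation, and the wave would break however small it was. The flatness in (H3)
is only a normalization when $U_+^I\ne U_-^I$: if the undamped waves fill curved
manifolds tangent to the $N_i^\pm$, a change of the variable $U^I$ near
$U_\pm^I$ flattens them.
\end{remark}

Let $L$ be the linearization of \eqref{main} about $\Ub$. When
$N^\pm\neq\{0\}$, its essential spectrum contains the whole imaginary axis.
The Evans function $D(\lambda)$ nevertheless extends analytically across that
axis (Section \ref{s:evans}), and we impose the usual condition for Lax and
undercompressive profiles:

\medskip\noindent
($\mathcal D$)\quad The only zero of $D$ in $\re\lambda\ge0$ is a simple zero at
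$\lambda=0$.

\begin{definition}[Template functions]
With $\tau=1+t$, let
\begin{equation*}
\psi=(\tau+|x|)^{-3/2},\quad
\theta_k^\pm=\frac{\tau^{1/2}}{(\tau^{1/2}+|x-a_k^\pm t|)^{2}},\quad
\omega_i^\pm=(1+|x-\nu_i^\pm t|)^{-3/2}.
\end{equation*}
\end{definition}

\begin{theorem}\label{t:main}
Assume (A1)--(A2), (H0)--(H3) and ($\mathcal D$). Let
$|\px^j(\Ut_0-\Ub)|\le E_0(1+|x|)^{-3/2}$ for $0\le j\le12$, with $E_0$
sufficiently small. Then \eqref{main} has a unique global solution with data
$\Ut_0$ and $\Ut-\Ub\in L^\infty(0,\infty;H^{12})$. There is a shift
$\delta(t)$ such that $U=\Ut-\Ub(\cdot-\delta(t))$ satisfies
\begin{equation}\label{pointwise}
\begin{gathered}
|\px^jU|\le CE_0\Big(\psi+\sum_{a_k^\pm\gtrless0}\theta_k^\pm
+\sum_i\omega_i^-\Big),\qquad 0\le j\le12,\\
|\delta|\le CE_0,\qquad |\dot\delta|\le CE_0(1+t)^{-3/2}.
\end{gathered}
\end{equation}
Moreover, there are $\delta_\infty\in\R$ and $w_i^\infty:\R\to N_i^-$, with
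$|w_i^\infty(x)|\le CE_0(1+|x|)^{-3/2}$, such that
\begin{equation}\label{scatter}
\sup_x\Big|\Ut(x,t)-\Ub(x-\delta_\infty)-\sum_iw_i^\infty(x-\nu_i^-t)\Big|
\le CE_0(1+t)^{-1/2}.
\end{equation}
\end{theorem}

Our main application is to the polytropic gas without heat conduction. In
Lagrangian coordinates, with $p=(\gamma-1)e/v$ and constant $\mu>0$, the
equations are
\begin{equation}\label{gas}
\begin{gathered}
v_t-u_x=0,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\\
\Big(e+\frac{u^2}2\Big)_t+(pu)_x=\Big(\frac{\mu uu_x}{v}\Big)_x .
\end{gathered}
\end{equation}

\begin{theorem}\label{t:gas}
Let $1<\gamma\le3$, and let $(\bar v,\bar p,\bar u)(x-\sigma t)$ be the viscous
profile of any Lax shock of \eqref{gas} with $v_\pm,p_\pm>0$. Then all
hypotheses of Theorem \ref{t:main}, including ($\mathcal D$), hold in the frame
of the shock. In particular, for perturbations as in that theorem, the solution
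is global, and there are $\delta_\infty$ and $v^\infty(x)$ such that
\begin{equation*}
\sup_x\big|(v,p,u)(x,t)-(\bar v,\bar p,\bar u)(x-\sigma t-\delta_\infty)
-(v^\infty(x),0,0)\big|\le CE_0(1+t)^{-1/2}.
\end{equation*}
\end{theorem}

\begin{remark}
The term $v^\infty$ cannot be dropped. Entropy is nondecreasing along particle
paths, so $v^\infty(x)\neq0$ for any particle whose initial entropy exceeds that
of the state behind the shock.
\end{remark}

\begin{remark}
There is no restriction on amplitude in either theorem, although the admissible
size of $E_0$ depends on the profile. For $\gamma>3$ we have not verified
($\mathcal D$). We do not treat overcompressive profiles or the resonant case
$a_k^\pm=\nu_i^\pm$, and we have not tried to minimize the number of
derivatives. For spectral stability of strong shocks in other gas models, see
\cite{MW,VY,HLZ,Hu}.
\end{remark}

The new difficulty is that an undamped wave has no dissipation to offset its
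interaction with the rest of the solution. We control this interaction by
showing that the damped part is integrable in time along undamped
characteristics. Estimating the quadratic interactions of diffusion waves in
absolute value gives only the rate $t^{-1}$ between characteristic rays
\cite[Section 4]{HRZ}, which just fails. Liu \cite{Liu85,Liu97} observed that a
diffusion wave decays faster when differentiated along its own characteristic,
and that the resulting cancellation improves the rate to $t^{-3/2}$. As in
\cite{HRZ}, we apply this observation to the full nonlinear perturbation. It
also removes the quadratic source terms from the equations for the undamped
modes, where no heat kernel is available to absorb a derivative.

The Green function bounds of \cite{MaZ1} are not available here. We replace
them by constant-coefficient bounds at the two endstates and a local decay
estimate near the shock, in the manner of scattering theory \cite{Va}. Both lose
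derivatives. We recover these by integrating along hyperbolic characteristics,
a pointwise counterpart of the damping estimates of \cite{MaZ2}; compare
\cite{Ba}.

\medskip
{\bf Plan of the paper.} Section \ref{s:prelim} contains the linear theory. In
Section \ref{s:nonlinear} we prove Theorem \ref{t:main}, assuming two
propositions. The first is established in Sections \ref{s:cancel} and
\ref{s:integral}, and the second in Section \ref{s:top}. Section \ref{s:gas}
proves Theorem \ref{t:gas}.

\section{Preliminaries}\label{s:prelim}

We write $f\lesssim g$ for $f\le Cg$, where $C$ depends only on the system and
the profile. When one endstate is fixed we omit the sign $\pm$, use the scalar
product defined by $S(U_\pm)$, and let $e_k$ be orthonormal eigenvectors of
$A_\pm$ for the $a_k$.

\subsection{Templates and norms}

Put $\omega_0=(1+|x|)^{-3/2}$ and
\[
\theta=\sum_k\theta_k,\quad \rho=\tau^{-1/2}\theta+\psi,\quad
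\Theta=\theta+\sum_{i\ge1}\omega_i+\psi,\quad \Sigma=\Theta+\omega_0 .
\]
We call $a_k,\nu_i,0$ the \emph{speeds} of $\theta_k,\omega_i,\omega_0$. They are
distinct by (H1)--(H2), since each $\nu_i$ is an eigenvalue of $A_{11}$.
Directly from the definitions,
\begin{equation}\label{T1}
\theta\lesssim\tau^{-1/2},\quad \tau^{-1/2}\rho\lesssim\psi\lesssim\omega_i,\quad
\rho^2\lesssim\psi(\theta+\psi),\quad
\|\Sigma(\cdot,t)\|_{L^1\cap L^\infty}\lesssim1 .
\end{equation}
Each of $\theta_k,\omega_i,\omega_0$ is $\lesssim\psi$ outside any conical
neighborhood of its own ray. Hence
\begin{equation}\label{T2}
\varphi\varphi'\lesssim\psi\Sigma\ \text{ for templates $\varphi,\varphi'$ of
different speeds},\qquad e^{-\eta|x|}\Theta\lesssim\psi\omega_0 .
\end{equation}
All templates change by a bounded factor under bounded displacements, and
\begin{equation}\label{T3}
\psi(x',t')\le(1+|x-x'|+|t-t'|)^{3/2}\psi(x,t).
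\end{equation}

\begin{lemma}[Transversality]\label{l:trans}
Let $a$ be one of the speeds. Let $X(s)$ be a Lipschitz curve, defined on a
subinterval of $[0,\infty)$, with $|X'-a|$ at most half the smallest gap between
speeds. Then $\int\varphi(X(s),s)\,ds\lesssim1$ for every template $\varphi$ of
speed different from $a$. Moreover,
\begin{equation}\label{line}
\int_0^\infty(\psi\Sigma)(x_0+\nu_is,s)\,ds\lesssim(1+|x_0|)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $a'$ is the speed of $\varphi$, then $|X(s)-a's|\gtrsim d:=|s-s_0|$ for some
$s_0\ge0$. This suffices for $\omega_i$ and $\omega_0$. For $\theta_k$, let
$m=(1+s_0)^{1/2}$. Since $|(1+s)^{1/2}-m|\le\min(d/2,d^{1/2})$, we have
$\theta_k\lesssim(m+d^{1/2})(m+d)^{-2}$, whose integral is bounded uniformly in
$m\ge1$. For \eqref{line}, use $\psi\le(1+s)^{-3/2}$ against $\omega_i$, and
$\psi\lesssim(1+|x_0|)^{-3/2}$ against the other terms of $\Sigma$.
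\end{proof}

Decompose a function on $\R\times[0,T]$ as $U=\sum_iw_i+z$, with $w_i\in N_i$ and
$z=\sum_kz_ke_k\in Z$. For $J\ge2$, let $\|U\|_J$ be the least constant $\zeta$
such that
\begin{equation}\label{norm}
\begin{gathered}
|z_k|\le\zeta(\theta_k+\rho),\qquad
|\px z_k|\le\zeta(\tau^{-1/2}\theta_k+\psi),\qquad
|w_i|\le\zeta(\omega_i+\rho),\\
|\px^jz|\le\zeta\psi\quad(2\le j\le J),\qquad
|\px^jw_i|\le\zeta\omega_i\quad(1\le j\le J).
\end{gathered}
\end{equation}
In particular, $|\px^jU|\lesssim\|U\|_J\,\Theta$ for $j\le J$.

\subsection{Green function bounds at the endstates}

The operator $L_\pm=-A_\pm\px+B_\pm\px^2$ acts on $N_i$ as $-\nu_i\px$. On $Z$ it
is symmetric and genuinely coupled. By \cite{SK,UKS}, this implies that its
symbol $E(\xi)=(-i\xi A_\pm-\xi^2B_\pm)|_Z$ satisfies
\begin{equation}\label{SK}
|e^{tE(\xi)}|\le Ce^{-c\xi^2t/(1+\xi^2)}.
\end{equation}
Since the $a_k$ are simple, for small $\xi$ the matrix $E(\xi)$ has analytic
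eigenvalues $\lambda_k(\xi)=-ia_k\xi+O(\xi^2)$, with $\re\lambda_k\le-c\xi^2$. The
eigenprojections $\Pi_k(\xi)$ are analytic, and $\Pi_k(0)$ is the orthogonal
projection on $e_k$. Let $\kappa$ be a smooth cutoff with small support, equal
to $1$ near $0$. On $Z$ we write
\[
e^{tL_\pm}=\sum_k\mathcal G_k(t)+\mathcal S(t),
\]
where $\mathcal G_k$ and $\mathcal S$ have symbols $\kappa e^{t\lambda_k}\Pi_k$
and $(1-\kappa)e^{tE}$. Put
\[
K_k(x,t)=\tau^{-1/2}\big(1+|x-a_kt|/\tau^{1/2}\big)^{-4}.
\]

\begin{lemma}\label{l:green}
(i) If $\pi(\xi)=O(|\xi|^j)$ is smooth, the inverse Fourier transform of
$\pi\kappa e^{t\lambda_k}$ is $O(\tau^{-j/2}K_k)$.

(ii) $|\mathcal S(t)f|\lesssim e^{-ct}(1+|\cdot|)^{-2}*|(1-\px^2)^2f|$.
\end{lemma}

\begin{proof}
We have
$|\partial_\xi^l(\pi\kappa e^{t(\lambda_k+ia_k\xi)})|\lesssim
\tau^{(l-j)/2}e^{-c\xi^2\tau}$. The cases $l=0,4$ give (i). By \eqref{SK} and
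Duhamel's formula for $\partial_\xi e^{tE}$,
$|\partial_\xi^l((1-\kappa)e^{tE})|\lesssim(1+|\xi|)^le^{-ct}$ for $l\le2$. After
division by $(1+\xi^2)^2$ these derivatives are integrable, which gives (ii).
\end{proof}

\subsection{The Evans function and local decay}\label{s:evans}

Since $A_{11}$ is invertible, $(\lambda-L)U=f$ is a first-order system
$W'=\mathbb A(x,\lambda)W+\mathbb F(x)f$ for $W=(U^I,U^{II},U^{II}_x)$. Its
coefficients converge exponentially to limits $\mathbb A_\pm(\lambda)$. For
$\re\lambda>0$, (A2) shows that $\mathbb A_\pm$ has no imaginary eigenvalue.
Deforming $A_{12},A_{21},A_{22}$ linearly to zero and using (H1), we see that its
stable and unstable subspaces have dimensions $r$ and $n$.

These subspaces extend analytically, and remain complementary, near every point
of the imaginary axis. Indeed, $\mathbb A_\pm$ splits along $N\oplus Z$, and on
$N_i$ it is the scalar $-\lambda/\nu_i$. On $Z$, \eqref{SK} excludes imaginary
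eigenvalues except for the eigenvalue $0$ at $\lambda=0$. That eigenvalue is
semisimple because $A_\pm$ is invertible. It splits into the analytic branches
$-\lambda/a_k+O(\lambda^2)$, with eigenvectors $e_k+O(\lambda)$.

We use the conjugation lemma \cite{MeZ}: near each $\lambda_0$ there are
invertible matrices $\mathbb P_\pm(x,\lambda)$, analytic in $\lambda$ and tending
exponentially to $I$ as $x\to\pm\infty$, such that $W=\mathbb P_\pm Y$ reduces
$W'=\mathbb AW$ on $\pm x\ge0$ to $Y'=\mathbb A_\pm Y$. Call a solution
\emph{outgoing} at $+\infty$ (respectively $-\infty$) if $Y$ lies in the continued
stable (respectively unstable) subspace. The Evans function $D(\lambda)$ is the
determinant at $x=0$ of analytic bases of the two spaces of outgoing solutions.
Its zeros and their multiplicities do not depend on the choices made.

\begin{proposition}[Local decay]\label{p:local}
Under ($\mathcal D$), there are $c>0$ and a linear functional $\ell$, bounded for
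the norm on the right below, such that
\[
\big\|e^{-\eta|x|}\big(e^{tL}f-\ell(f)\Ub'\big)\big\|_{L^2}
\le Ce^{-ct}\|e^{\eta|x|}f\|_{H^4}.
\]
\end{proposition}

\begin{proof}
We continue the resolvent, as a map $e^{-\eta|x|}L^2\to e^{\eta|x|}L^2$, to a
half-plane $\re\lambda\ge-c$.

\emph{Bounded frequencies.} Near any $\lambda_0$ with $\re\lambda_0\ge0$, the
continued stable propagator (forward in $x$) and unstable propagator (backward
in $x$) grow at most like $e^{\eta|x-y|/2}$. Solve on each half-line by variation
of constants, adding an arbitrary outgoing solution. The matching condition at
$x=0$ is a linear system with determinant $D(\lambda)$. Thus the resolvent
continues meromorphically, with poles only at zeros of $D$. At the simple zero
$\lambda=0$ the pole is simple, and the residue has range in the one-dimensional
space of solutions outgoing at both ends. This space is spanned by $\Ub'$.

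\emph{High frequencies.} We use a weight of the type introduced by Goodman
\cite{Go}. Let $\varpi>0$ solve $\varpi'/\varpi=2\eta+\Lambda e^{-4\eta|x|}$, so that
$\varpi$ is comparable to $e^{2\eta x}$, and let $\|\cdot\|$ be the norm of
$L^2(\varpi\,dx)$. Pair $(\lambda-L)U=f$ with $\varpi S(\Ub)U$ and take real parts.
Since $S_{11}A_{11}<0$, the transport term of the first block contributes at
least
\[
\int\varpi\big(c\eta+(c\Lambda-C)e^{-4\eta|x|}\big)|U^I|^2\,dx.
\]
Integrate by parts the terms of the second block that contain $U^I_x$. Because
$SA$ is symmetric at $U_\pm$, and by (A1), every product of $U^I$ and $U^{II}_x$
then has a coefficient $O(\varpi e^{-4\eta|x|})$, uniformly in $\Lambda$. So does
every other term quadratic in $U^I$. For $\Lambda$ large we obtain
\[
\re\lambda\,\|S^{1/2}U\|^2+c\|U^I\|^2+c\|U^{II}_x\|^2
\le C\|U^{II}\|^2+C\|f\|\|U\|.
\]
Pairing the second block alone with $\varpi U^{II}$ and integrating by parts gives
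\[
|\lambda|\|U^{II}\|^2\lesssim\|U^{II}_x\|^2+\|U\|^2+\|f\|^2.
\]
Hence $\|U\|\lesssim\|f\|$ when $\re\lambda\ge-c$ and $|\lambda|$ is large. This
region is connected and meets the resolvent set of $L$ on $L^2(\varpi\,dx)$, so it
is contained in that set. For large $\re\lambda$ the weighted and unweighted
resolvents agree on $e^{-\eta|x|}L^2$, being Laplace transforms of the same
solution. Since $e^{-\eta|x|}L^2\subset L^2(\varpi\,dx)\subset e^{\eta|x|}L^2$, the
continuation is uniformly bounded at high frequency.

By compactness, for small $c\in(0,1)$ the only pole in $\re\lambda\ge-c$ is $0$.
Now write, with $\lambda_1$ large,
\[
e^{tL}f=e^{-t}\big(f+t(L+1)f\big)+\frac1{2\pi i}\int_{\re\lambda=\lambda_1}
\frac{e^{\lambda t}(\lambda-L)^{-1}(L+1)^2f}{(\lambda+1)^2}\,d\lambda,
\]
and move the contour to $\re\lambda=-c$.
\end{proof}

\section{Nonlinear analysis: Proof of Theorem \ref{t:main}}\label{s:nonlinear}

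We first suppose that $\Ut_0-\Ub\in C_c^\infty$. By (A1)--(A2), the standard local
theory \cite{Ka} applies. It gives a unique smooth solution, which continues as
long as $\Ut-\Ub$ stays small in $H^{12}$. The same energy estimates with
polynomial weights show that $\Ut-\Ub$ remains of Schwartz class in $x$.

Fix $\phi\in C_c^\infty(\R;\R^n)$ with $\int\phi\cdot\Ub'\,dx=1$. Write
$\Ub_\delta=\Ub(\cdot-\delta(t))$, and define $\delta(t)$ through the implicit
function theorem by
\begin{equation}\label{orth}
\int\phi\cdot U\,dx=0,\qquad U=\Ut-\Ub_\delta.
\end{equation}
Then $|\delta(0)|\lesssim E_0$, and differentiating \eqref{orth} gives
\begin{equation}\label{ddelta}
|\dot\delta|\lesssim\sum_{j\le2}\|\px^jU\|_{L^\infty(\operatorname{supp}\phi)} .
\end{equation}

Take smooth cutoffs with $\chi_++\chi_-=1$ and $\chi_\pm=1$ on $\pm x\ge1$, and
put $U^\pm=\chi_\pm U$. The nonlinearity at an endstate is
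\[
F_\pm[U]=\big(A_\pm-A(U_\pm+U)\big)U_x+\big(B(U_\pm+U)-B_\pm\big)U_{xx}
+Q(U_\pm+U)(U_x,U_x).
\]
We use the perturbation equation in two forms, which define $h_\pm$ and $h_0$:
\begin{align}
U^\pm_t-L_\pm U^\pm&=F_\pm[U^\pm]+h_\pm,\label{far}\\
U_t-LU&=\dot\delta\,\Ub'+F_+[U^+]+F_-[U^-]+h_0 .\label{near}
\end{align}
Let $|U|_j=\sum_{l\le j}|\px^lU|$. By (H0) and Taylor's theorem, for $j\le10$,
\begin{equation}\label{h}
\begin{aligned}
|\px^jh_\pm|&\lesssim e^{-4\eta|x|}\big(|U|_{j+2}+|\dot\delta|\big),\\
|\px^jh_0|&\lesssim e^{-4\eta|x|}\big(|U|_{j+2}+|\dot\delta|\big)
\big(|U|_{j+2}+|\delta|\big).
\end{aligned}
\end{equation}
On a time interval $[0,T]$, define
\[
\zeta_J=\|U^+\|_J+\|U^-\|_J+\sup_{t\le T}\big(|\delta|+\tau^{3/2}|\dot\delta|\big),
\qquad\zeta=\zeta_{12},
\]
where $U^\pm$ is measured in the norm \eqref{norm} of the endstate $U_\pm$. By
\eqref{T2},
\begin{equation}\label{loc}
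e^{-\eta|x|}\big(|U|_J+|\dot\delta|\big)\lesssim\zeta_J\,\psi\omega_0 .
\end{equation}
We assume throughout that $\zeta$ is small, and put $\cM_0=E_0+\zeta^2$. The next
two propositions are proved in Sections \ref{s:integral} and \ref{s:top}.

\begin{proposition}[Far field]\label{p:far}
Let $2\le J\le6$, and let $V$ solve
\[
V_t-L_\pm V=F_\pm[U^\pm]+h,\qquad V(\cdot,0)=U^\pm(\cdot,0),
\]
where $|\px^jh|\le\epsilon\,\psi\Sigma$ for $j\le J+4$. Then
$\|V\|_J\lesssim\cM_0+\epsilon$.
\end{proposition}

\begin{proposition}[Highest order]\label{p:top}
$\zeta\lesssim\cM_0+\zeta_2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V^\pm$ be the solution in Proposition \ref{p:far} with $h=0$, so that
$\|V^\pm\|_6\lesssim\cM_0$. Choose smooth cutoffs $\tilde\chi_\pm$ equal to $1$ on
$\pm x\ge-1$ and to $0$ on $\pm x\le-2$. Then
$U^0=U-\tilde\chi_+V^+-\tilde\chi_-V^-$ vanishes at $t=0$, and by \eqref{near},
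\[
U^0_t-LU^0=\dot\delta\,\Ub'+f,\qquad
f=h_0+\sum_\pm(L\tilde\chi_\pm-\tilde\chi_\pm L_\pm)V^\pm .
\]
The operators in the sum are of second order, with coefficients
$O(e^{-4\eta|x|})$. By \eqref{T2}, \eqref{h} and \eqref{loc},
$\|e^{\eta|x|}f\|_{H^4}\lesssim\cM_0\tau^{-3/2}$. Since $L\Ub'=0$, Duhamel's formula
and Proposition \ref{p:local} give a scalar $m(t)$ such that
\[
\|e^{-\eta|x|}(U^0-m(t)\Ub')\|_{L^2}\lesssim\cM_0\tau^{-3/2}.
\]
By \eqref{T2}, the same bound holds with $U$ in place of $U^0$. Pairing with
$\phi$ and using \eqref{orth}, we find $|m(t)|\lesssim\cM_0\tau^{-3/2}$. Therefore
\[
\|e^{-\eta|x|}U\|_{L^2}\lesssim\cM_0\tau^{-3/2}.
\]

Interpolate between this bound and \eqref{loc} on unit intervals. For every
$\eps>0$,
\[
e^{-\eta|x|}|U|_8\le(\eps\zeta+C_\eps\cM_0)\tau^{-3/2}.
\]
By \eqref{ddelta}, $\tau^{3/2}|\dot\delta|+|\delta|\lesssim\eps\zeta+C_\eps\cM_0$. By
\eqref{h}, $|\px^jh_\pm|\lesssim(\eps\zeta+C_\eps\cM_0)\psi\omega_0$ for $j\le6$.
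Proposition \ref{p:far}, applied to \eqref{far} with $J=2$, now yields
$\zeta_2\lesssim\eps\zeta+C_\eps\cM_0$. Combining this with Proposition
\ref{p:top} and fixing $\eps$ small, we conclude that
\[
\zeta\le C(E_0+\zeta^2).
\]
The quantity $\zeta$ is continuous in $T$ and is $O(E_0)$ at $T=0$. Hence
$\zeta\lesssim E_0$ throughout the interval of existence. This controls the
$H^{12}$ norm, so the solution is global.

General data are limits of mollified and truncated data that obey the same
bounds up to a constant. The uniform estimates pass to the limit by the
Arzel\`a--Ascoli theorem, and uniqueness follows from the local theory.

On the support of $U^\pm$, the templates of the modes entering the shock from
that side are $O(\psi)$. Since all $\nu_i^\pm$ are negative, this proves
\eqref{pointwise}. It also shows that $U^+$ and the $Z^-$-component of $U^-$ are
$O(E_0\tau^{-1/2})$, as is $\delta-\delta_\infty$ with $\delta_\infty=\lim\delta$.
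Finally, Lemma \ref{l:cancel} below, applied to \eqref{far}, shows that each
undamped component of $U^-$ is within $O(E_0^2\rho)$ of a function $\hat w_i$ with
\[
(\partial_t+\nu_i^-\px)\hat w_i=O(E_0\psi\Sigma).
\]
So $\hat w_i(x+\nu_i^-t,t)$ converges uniformly to a limit $w_i^\infty(x)$ at rate
$E_0\tau^{-1/2}$. The bound on $w_i^\infty$ follows from \eqref{line}. This proves
\eqref{scatter}.
\end{proof}

\section{The cancellation estimate}\label{s:cancel}

In this section and the next we fix an endstate and write $U=\sum_iw_i+z$ for
$U^\pm$. Thus \eqref{norm} holds with $J=12$.

Call $H[U]$ a \emph{null expression} if it vanishes whenever $U$ takes values in
a single $N_i$, and is a finite sum of terms
\[
g(U)(\px^{j_1}U,\dots,\px^{j_q}U),\qquad q\ge1,\quad1\le j_\alpha\le12,
\]
where $g(U)$ is multilinear and smooth in $U$, with $g(0)=0$ if $q=1$. By (A1)
and (H3), $\px^jF[U]$ is null for $j\le10$.

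\begin{lemma}\label{l:null}
If $H$ is null, then $H[U]=H[z]+O(\zeta^2\psi\Sigma)$. If in addition every term
has $j_1+\dots+j_q\ge2$, then $H[U]=O(\zeta^2\psi\Sigma)$.
\end{lemma}

\begin{proof}
At a given point, split each $w_i$ into parts of size $\zeta\omega_i$ and
$\zeta\rho$. Dropping the second parts from the coefficients $g(U)$ costs
$O(\zeta^2\rho(\rho+\sum_i\omega_i))$, which is $O(\zeta^2\psi\Sigma)$ by
\eqref{T1}--\eqref{T2}. Now regard $H$ as a smooth function of the jet of $U$.
This jet is a sum of vectors $y_\alpha$, namely the jets of the $w_i$, of size
$\zeta\omega_i$, and the jet of $z$, of size $\zeta(\theta+\psi)$. As $H(0)=0$,
\[
H\Big(\sum_\alpha y_\alpha\Big)=\sum_\alpha H(y_\alpha)
+O\Big(\sum_{\alpha\ne\beta}|y_\alpha||y_\beta|\Big).
\]
The error is $O(\zeta^2\psi\Sigma)$ by \eqref{T2}, and only the jet of $z$
contributes to the first sum. This proves the first claim.

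For the second, a term of $H[z]$ with $q=1$ is $O(\zeta^2(\theta+\psi)\psi)$, and a
term with $q\ge2$ is $O(\zeta^2\rho^2)$.
\end{proof}

The quadratic terms that survive are the self-interactions of the diffusion
waves. From \eqref{norm} and \eqref{T1},
\begin{equation}\label{sq}
\begin{aligned}
|\px^j(z_k^2)|&\lesssim\zeta^2\tau^{-1/2}(\tau^{-j/2}\theta_k+\psi),&&j=0,1,2,\\
|\px^j(z_k^2)|&\lesssim\zeta^2\psi(\theta+\psi),&&2\le j\le12 .
\end{aligned}
\end{equation}
In particular $\|z_k^2d\|_{12}\lesssim\zeta^2$ for any fixed vector $d$.

\begin{lemma}[Cancellation]\label{l:cancel}
There are constant vectors $d_k$ and scalars $g_k$ such that
\[
F[U]=(\partial_t-L_\pm)\sum_kz_k^2d_k+\sum_kg_k\,\px(z_k^2)\,e_k+G,
\]
where $|\px^jG|\lesssim\zeta^2\psi\Sigma$ for $0\le j\le10$.
\end{lemma}

\begin{proof}
We have
\[
F[z]=-(dA(U_\pm)z)z_x+O\big(|z|^2|z_x|+|z||z_{xx}|+|z_x|^2\big).
\]
By \eqref{T1}--\eqref{T2}, the error term and the products $z_l\px z_k$ with
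$l\ne k$ are $O(\zeta^2\psi\Sigma)$. Put $q_k=-\frac12(dA(U_\pm)e_k)e_k$. Lemma
\ref{l:null} and \eqref{sq} give
\begin{equation}\label{Fq}
\px^j\Big(F[U]-\sum_kq_k\px(z_k^2)\Big)=O(\zeta^2\psi\Sigma),\qquad0\le j\le10 .
\end{equation}
Hence $\px^jF[U]=O(\zeta^2\psi)$. Take the $e_k$-component of \eqref{far} and use
\eqref{h} and \eqref{loc}. We obtain the bound on characteristic derivatives
\begin{equation}\label{char}
|\px^j(\partial_t+a_k\px)z_k|\lesssim\zeta\psi,\qquad0\le j\le10 .
\end{equation}
Along the $k$-th ray, this is better by $\tau^{-1/2}$ than the bound on $\px z_k$.

By (H2), $a_k$ is a simple eigenvalue of $A_\pm$ on $\R^n$. So we can write
$q_k=g_ke_k+(A_\pm-a_k)d_k$. Now
\[
(\partial_t-L_\pm)(z_k^2d_k)=(A_\pm-a_k)d_k\,\px(z_k^2)
+2d_kz_k(\partial_t+a_k\px)z_k-B_\pm d_k\,\px^2(z_k^2).
\]
By \eqref{char} and \eqref{sq}, the last two terms and their first ten
$x$-derivatives are $O(\zeta^2\psi\Sigma)$. The lemma follows from \eqref{Fq}.
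\end{proof}

\section{Integral estimates}\label{s:integral}

Below, $*$ denotes convolution in $x$, and templates without arguments are
evaluated at $(x,t)$.

\begin{lemma}\label{l:conv}
For $0\le s\le t$ and $j=0,1,2$:

(a) $K_k(t-s)*\theta_k(s)\lesssim\theta_k$;

(b) $K_k(t-s)*\psi(s)\lesssim\theta_k+\psi$, and this is $\lesssim\psi$ if
$s\ge t/2$;

(c) $\displaystyle\int_0^t(1+t-s)^{-j/2}K_k(t-s)*(\psi\Sigma)(s)\,ds
\lesssim\tau^{-j/2}\theta_k+\psi$.
\end{lemma}

\begin{proof}
The template $\theta_k$ is comparable to the Poisson kernel of width
$\tau^{1/2}$ centered at $a_kt$, and widths add under convolution. Thus
\begin{equation}\label{poisson}
\theta_k(t-s)*\theta_l(s)\lesssim
\tau^{1/2}\big(\tau^{1/2}+|x-a_k(t-s)-a_ls|\big)^{-2}.
\end{equation}
Since $K_k\le\theta_k$, this gives (a).

Next we claim that
\begin{equation}\label{split}
\begin{aligned}
&K_k(x-y,t-s)\psi(y,s)\\
&\qquad\lesssim
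\begin{cases}
\psi(x,t)\,\theta_k(x-y,t-s),&s\ge t/2,\\
\theta_k(x,t)\psi(y,s)+(\theta_k+\psi)(x,t)\,\theta_k(x-y,t-s),&s\le t/2.
\end{cases}
\end{aligned}
\end{equation}
For $s\ge t/2$, this follows from
$\psi(y,s)\lesssim\psi(x,t)(1+|x-y-a_k(t-s)|/\tau)^{3/2}$. For $s\le t/2$, let
$d=|x-a_kt|$. If $d\le\tau^{1/2}$ or $|y-a_ks|\le d/2$, the kernel is
$\lesssim\theta_k(x,t)$. Otherwise
$\psi(y,s)\lesssim d^{-3/2}\lesssim(\theta_k+\psi)(x,t)$. This proves
\eqref{split}, and integration in $y$ gives (b).

For (c), write $\Sigma=\theta_k+\Sigma'$. By (a) and $\psi\le(1+s)^{-3/2}$, the
first part contributes $O(\tau^{-j/2}\theta_k)$. For the second, we have
\[
\iint\psi\Sigma\,dy\,ds\lesssim1,\qquad
\int_0^t\theta_k(t-s)*\Sigma'(s)\,ds\lesssim1 .
\]
The latter bound follows from \eqref{poisson} for the terms $\theta_l$ with
$l\neq k$. For $\omega_i$, $\omega_0$ and $\psi\le\omega_0$, it follows by
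integrating first along lines of slope $\nu_i$ or $0$ and using Lemma
\ref{l:trans}. By \eqref{split}, the range $s\le t/2$ then contributes
$O(\tau^{-j/2}(\theta_k+\psi))$, and the range $s\ge t/2$ contributes $O(\psi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:far}]
Let $\cM=\cM_0+\epsilon$. By \eqref{sq}, it suffices to estimate
$\hat V=V-\sum_kz_k^2d_k$. Lemma \ref{l:cancel} gives
\[
\hat V_t-L_\pm\hat V=\sum_lg_l\,\px(z_l^2)\,e_l+G',\qquad
|\px^jG'|\lesssim\cM\psi\Sigma\quad(j\le J+4).
\]
The initial data and their derivatives are $O(E_0\psi(\cdot,0))$.

The $N_i$-component of $\hat V$ is transported with speed $\nu_i$ and is forced
only by $G'$. By \eqref{line}, it and its first $J$ derivatives are
$O(\cM\omega_i)$.

By Duhamel's formula, the $Z$-component is $\sum_kV^k+V^{\mathcal S}$, where the
terms are generated by $\mathcal G_k$ and $\mathcal S$. The whole source and its
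first $J+4$ derivatives are $O(\cM\psi)$. Also $(1+|\cdot|)^{-2}*\psi\lesssim\psi$.
Lemma \ref{l:green}(ii) and \eqref{T3} therefore give
$|\px^jV^{\mathcal S}|\lesssim\cM\psi$ for $j\le J$.

Let $\pi(\xi)$ be a smooth row vector such that $\pi\Pi_k=O(|\xi|^j)$, where
$j\in\{0,1,2\}$. We claim that
\begin{equation}\label{claim}
|\pi(-i\px)V^k|\lesssim\cM(\tau^{-j/2}\theta_k+\psi).
\end{equation}
The initial data and $G'$ are covered by Lemmas \ref{l:green}(i) and
\ref{l:conv}(b),(c). For $l\ne k$ we have $\Pi_ke_l=O(\xi)$, so
$\pi\Pi_ke_l=O(|\xi|^{j+1})$. Moving one factor $i\xi$ onto the source turns
$\px(z_l^2)$ into $\px^2(z_l^2)=O(\zeta^2\psi\Sigma)$, and Lemma \ref{l:conv}(c)
applies again.

There remains the source $\px(z_k^2)$. For $s\le t/2$, put all $j+1$ derivatives
on the kernel. By \eqref{sq} and Lemma \ref{l:conv}(a),(b), this part is bounded
by
\[
C\zeta^2\tau^{-(j+1)/2}(\theta_k+\psi)\int_0^{t/2}(1+s)^{-1/2}\,ds .
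\]
For $s\ge t/2$, put one derivative on the kernel and $j$ on $z_k^2$. The same
estimates give the bound
\[
C\zeta^2\tau^{-1/2}(\tau^{-j/2}\theta_k+\psi)\int_{t/2}^t(1+t-s)^{-1/2}\,ds .
\]
This proves \eqref{claim}.

Finally, take $\pi=(i\xi)^{j'}\langle\cdot,e_l\rangle$. Then $\pi\Pi_k$ vanishes to
order $j'$ if $l=k$, and to order $j'+1$ if $l\ne k$. Since
$\tau^{-1}\theta\lesssim\psi$, the bounds \eqref{claim} are those required in
\eqref{norm}.
\end{proof}

\section{Estimates of highest order}\label{s:top}

We now prove Proposition \ref{p:top}; here $U$ is again the full perturbation.
For $0<\eps<1$, put
\[
\cM_1=\cM_0+\eps\zeta+\eps^{-1}\zeta_{11}.
\]
We show that $\zeta\le C\cM_1$, with $C$ independent of $\eps$. Fixing $\eps$ small
then gives $\zeta\lesssim\cM_0+\zeta_{11}$. Interpolation on unit intervals gives
$\zeta_{11}\le\eps'\zeta+C_{\eps'}\zeta_2$ for every $\eps'>0$, and the proposition
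follows.

The expressions below depend on derivatives of $U$ of order at most $12$. We
treat them all in the same way. On $\pm x\ge1$, replacing $\Ub_\delta$ by $U_\pm$
changes such an expression by
\begin{equation}\label{err}
O\big(e^{-4\eta|x|}(|U|_{12}+|\dot\delta|)\big).
\end{equation}
What is left is a linear part with constant coefficients, plus a remainder in
which each term has at least two derivatives. The remainder is null, as one
sees by evaluating on the exact solutions $U_\pm+w(x-\nu_it)$, $w\in N_i$. By Lemma
\ref{l:null}, it is $O(\zeta^2\psi\Sigma)$.

\medskip
{\it Step 1: the parabolic block.} Let $Y=\px^{11}U^{II}$. Undamped modes have no
second block, so $|Y|\lesssim\zeta_{11}\psi$ and $|Y_x|\lesssim\zeta\psi$. Since
$A_{21}(U_\pm)$ vanishes on $N^\pm$, the preceding paragraph and \eqref{loc} give
\[
Y_t-b(\Ut)Y_{xx}=O(\zeta\psi).
\]
Fix $(x_0,t_0)$, and let $b_0=b(\Ut(x_0,t_0))$. As $b(\Ut)$ is uniformly Lipschitz
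in $(x,t)$,
\[
Y_t-b_0Y_{xx}=\big((b-b_0)Y_x\big)_x+O(\zeta\psi),\qquad
|b-b_0|\lesssim|x-x_0|+|t-t_0| .
\]
The fundamental solution $\Gamma$ of $\partial_t-b_0\px^2$ satisfies
$|\px^j\Gamma|\lesssim t^{-(j+1)/2}e^{-cx^2/t}$. Differentiate Duhamel's formula on
$[t_0-\eps^2,t_0]$, placing all derivatives on $\Gamma$. By \eqref{T3}, the data
term is $O(\eps^{-1}\zeta_{11}\psi)$, and the source terms are bounded by
\[
C\zeta\psi\int_{t_0-\eps^2}^{t_0}(t_0-t)^{-1/2}\,dt\lesssim\eps\zeta\psi.
\]
If $t_0<\eps^2$, start at $t=0$ and leave the derivative on the initial data. In
both cases,
\begin{equation}\label{par}
|\px^{12}U^{II}|\lesssim\cM_1\psi .
\end{equation}

{\it Step 2: transport equations.} Let
$\mathcal B=A_{12}(\Ut)-2Q^I(\Ut)(\Ut_x,\cdot)$, which acts on the second block by
(A1). The terms of order $13$ in the differentiated equations are
\begin{align*}
(\partial_t+A_{11}\px)\px^{12}U^I&=-\mathcal B\,\px^{13}U^{II}+\cdots,\\
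\partial_t\px^{11}U^{II}&=b\,\px^{13}U^{II}+\cdots.
\end{align*}
Let $P_l(\Ut)$ be the spectral projections of $A_{11}(\Ut)$, which are smooth by
(H1), and put
\[
p_l=P_l(\Ut)\big(\px^{12}U^I+\mathcal Bb^{-1}\px^{11}U^{II}\big).
\]
The terms of order $13$ cancel, and we obtain
\begin{equation}\label{transport}
(\partial_t+a_l^*(\Ut)\px)p_l=\mathcal H_l,
\end{equation}
where $\mathcal H_l$ has order at most $12$. Time derivatives of the coefficients
are eliminated using \eqref{main}. At an endstate, the linear part of
$\mathcal H_l$ is
\[
P_l\big(-M\px^{12}U^I+M'\px^{12}U^{II}\big),
\]
where $M=A_{12}b^{-1}A_{21}$ and $M'=A_{11}A_{12}b^{-1}-A_{12}b^{-1}A_{22}$. The
ranges of $M$ and $M'$ are orthogonal to $N$, and $M$ vanishes on $N$. For
$U=w(x-\nu_it)\in N_i$, (H3) gives $a^*_{l(i)}=\nu_i$ for one index $l(i)$. Then
$p_{l(i)}=\px^{12}w$, the other $p_l$ vanish, and all $\mathcal H_l$ vanish. This
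confirms that the remainders in $p_l$ and $\mathcal H_l$ are null.

\medskip
{\it Step 3: the regions $\pm x\ge R$.} Let $R$ be large, and define
\[
\zeta^\pm=\sup_{\pm x\ge R,\ t\le T}\Big(\frac{|\px^{12}z|}{\psi}
+\sum_i\frac{|\px^{12}w_i|}{\omega_i}\Big),\qquad
\cM_\pm=\cM_1+e^{-\eta R}\zeta^\pm,
\]
using the decomposition at $U_\pm$. By \eqref{T2}, the error \eqref{err} is
$O(\cM_\pm\psi\omega_0)$ in these regions. Constants in this step are independent
of $R$.

First consider the undamped modes. Let $\tilde w_i$ be the orthogonal projection
of $p_{l(i)}$ on $N_i$. Then
\[
\tilde w_i=\px^{12}w_i+O(\cM_\pm\psi),\qquad
(\partial_t+a^*_{l(i)}(\Ut)\px)\tilde w_i=O(\cM_\pm\psi\Sigma).
\]
By (H3),
\[
|a^*_{l(i)}(\Ut)-\nu_i|\lesssim e^{-4\eta|x|}+|U-w_i|
\lesssim(e^{-\eta R}+\zeta)(\Sigma-\omega_i).
\]
Lemma \ref{l:trans} shows that each characteristic stays within a bounded
distance of a line of slope $\nu_i$. So $\omega_i$ varies by a bounded factor
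along it, and by \eqref{line} the source contributes $O(\cM_\pm\omega_i)$.

Next consider the damped modes. Let $Z_l$ be the orthogonal complement of $N$
within the eigenspace of $A_{11}(U_\pm)$ for $\bar a_l=a_l^*(U_\pm)$. Let $\hat P_l$
be the orthogonal projection on $Z_l$, and put $y_l=\hat P_lU^I$. The symmetric
matrix $M_l=\hat P_lM|_{Z_l}$ is positive definite. Indeed,
$\langle M\xi,\xi\rangle=\langle b^{-1}A_{21}\xi,A_{21}\xi\rangle$, and a vector
$\xi\in Z_l$ with $A_{21}\xi=0$ would be an undamped mode.

The first block of the equation and \eqref{par} give
\[
(\partial_t+a_l^*(\Ut)\px)\px^{11}y_{l'}
=(\bar a_l-\bar a_{l'})\px^{12}y_{l'}+O(\cM_\pm\psi).
\]
We use this to remove the off-diagonal part of $M$, by setting
\[
\tilde y_l=\hat P_lp_l+\sum_{l'\ne l}
\frac{\hat P_lM\,\px^{11}y_{l'}}{\bar a_l-\bar a_{l'}}
=\px^{12}y_l+O(\cM_\pm\psi).
\]
Then
\[
(\partial_t+a_l^*(\Ut)\px)\tilde y_l=-M_l\tilde y_l+O(\cM_\pm\psi).
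\]
By \eqref{T3}, the source contributes $O(\cM_\pm\psi)$ along any characteristic.

\medskip
{\it Step 4: crossing the shock layer.} By (H1), backward characteristics move to
the right. Those starting in $x\ge R$ remain there until $t=0$. Step 3 and
\eqref{par} therefore give
\[
\zeta^+\le C(\cM_1+e^{-\eta R}\zeta^+).
\]
Fix $R$ so that $Ce^{-\eta R}\le1/2$ for the constants of Step 3. Then
$\zeta^+\lesssim\cM_1$.

On $|x|\le R$, \eqref{loc} and \eqref{par} give
$|\mathcal H_l|\le C_R(\sum_{l'}|p_{l'}|+\cM_1\tau^{-3/2})$. Characteristics cross
this strip in bounded time. Integrating \eqref{transport} back to $x=R$ or $t=0$,
we see that $m(x)=\sup_{t\le T}\tau^{3/2}\sum_l|p_l(x,t)|$ satisfies
\[
m(x)\le C_R\Big(\cM_1+\int_x^Rm(y)\,dy\Big).
\]
Gronwall's inequality yields $|\px^{12}U|\le C_R\cM_1\psi$ on $|x|\le R$.

Finally, backward characteristics from $x\le-R$ end on $t=0$ or on $x=-R$. Step 3
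gives $\zeta^-\le C_R\cM_1+Ce^{-\eta R}\zeta^-$, and the last term is absorbed. Thus
$\zeta\le C\cM_1$, which completes the proof of Proposition \ref{p:top}.
\hfill$\square$

\section{Spectral stability: Proof of Theorem \ref{t:gas}}\label{s:gas}

After a reflection and a rescaling of $x,t,u,p$, we may assume $\sigma=\mu=1$. By
Galilean invariance we may take $u_-=0$. In the frame of the shock, \eqref{gas}
reads
\begin{equation}\label{gas2}
\begin{aligned}
v_t-v_x-u_x&=0,\\
p_t-p_x+\frac{\gamma p}{v}u_x&=(\gamma-1)\frac{u_x^2}{v^2},\\
u_t-u_x+p_x&=\frac{u_{xx}}v-\frac{v_xu_x}{v^2}.
\end{aligned}
\end{equation}

{\it The profile.} Let $\mathcal P=p-u_x/v$. Let $P$ be its value on the profile,
and put $h=\bar v'$. The traveling-wave equations give
\begin{equation}\label{profile}
\bar u'=P'=-h,\qquad \bar e'=-Ph,\qquad h=P\bar v-(\gamma-1)\bar e .
\end{equation}
Consequently
\begin{equation}\label{hprime}
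h'=(\gamma P-\bar v)h,\qquad h=\tfrac{\gamma+1}2(\bar v-v_-)(v_+-\bar v).
\end{equation}
Thus $\bar v$ increases from $v_-$ to $v_+$ and converges exponentially, while $P$
and $\bar e$ lie between their positive limits. The sound speeds
$c_\pm=(\gamma p_\pm/v_\pm)^{1/2}$ satisfy $c_+<1<c_-$.

\medskip
{\it Structural hypotheses.} Take $\Ut^I=(v,p)$ and $\Ut^{II}=u$. Then (A1) and
(H0) hold, and $A_{11}=-I$ gives (H1). The quadratic form
\[
\frac v{\gamma p}\xi_p^2+\Big(\xi_v+\frac v{\gamma p}\xi_p\Big)^2+\xi_u^2
\]
gives (A2). The space $N^\pm$ is the $v$-axis, with speed $-1$, and (H3) is
evident from \eqref{gas2}. The remaining speeds at $U_\pm$ are $-1-c_\pm$ and
$-1+c_\pm$, which gives (H2). It remains to verify ($\mathcal D$).

Denote linearized quantities by hats, and let $E=e+u^2/2$. In the conserved
variables $y=(\hat v,\hat u,\hat E)$, the eigenvalue equation is
\begin{equation}\label{flux}
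\lambda y+\mathsf F'=0,\qquad
\mathsf F=\big(-\hat v-\hat u,\ -\hat u+\hat{\mathcal P},\
-\hat E+\bar u\hat{\mathcal P}+P\hat u\big),
\end{equation}
where
\[
\bar v\hat{\mathcal P}=(\gamma-1)\hat e-\hat u'-P\hat v,\qquad
\hat e=\hat E-\bar u\hat u.
\]

{\it Nonzero $\lambda$.} Let $\re\lambda\ge0$, $\lambda\ne0$, and suppose that $y$
is outgoing at both ends. If $\re\lambda>0$, it decays exponentially. If
$\re\lambda=0$, it decays exponentially at $+\infty$, while at $-\infty$
\[
(\hat v,\hat p,\hat u)=(\text{const}\cdot e^{\lambda x},0,0)
\]
up to exponentially small terms.

We use integrated variables, as in \cite{KM,Go}. Define
$(\Phi,\Psi,\Xi)=-\mathsf F/\lambda$, whose derivative is $y$, and put
$\Omega=(\Xi-\bar u\Psi)/P$. All these functions decay exponentially at $+\infty$.
At $-\infty$, $\Psi$ and its derivatives decay exponentially, and $|\Phi|$ and
$|\Omega|$ have limits. By \eqref{profile}, $\hat e=P\Omega'-h(\Omega+\Psi)$, and
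\eqref{flux} becomes
\begin{align*}
\lambda\Phi-\Phi'&=\Psi',\\
\frac{\bar v}P(\lambda\Psi-\Psi')&=\frac{\Psi''}P+\Phi'-(\gamma-1)\Omega'
+(\gamma-1)\frac hP(\Omega+\Psi),\\
\lambda\Omega-\Omega'&=-\Psi'-\frac hP(\Omega+\Psi).
\end{align*}
Multiply these equations by the complex conjugates of $\Phi$, $\Psi$ and
$(\gamma-1)\Omega$. Add, take real parts, and integrate. The first-order terms on
the right are exact derivatives and drop out. The zeroth-order terms on the
right sum to $(\gamma-1)(h/P)(|\Psi|^2-|\Omega|^2)$.

Put $\Psi=P\varphi$. Integration by parts, with \eqref{profile} and
\eqref{hprime}, gives
\begin{align*}
-\re\int\frac{\bar v}P\,\Psi'\,\overline\Psi&=\frac12\int h(P+\bar v)|\varphi|^2,\\
-\re\int\frac{\Psi''\,\overline\Psi}P&=\int P|\varphi'|^2
+\frac12\int h(\gamma P-\bar v)|\varphi|^2 .
\end{align*}
The terms containing $\bar v$ cancel, and we arrive at the identity
\begin{equation}\label{identity}
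\begin{aligned}
0={}&\re\lambda\int\Big(|\Phi|^2+\frac{\bar v}P|\Psi|^2+(\gamma-1)|\Omega|^2\Big)
+\frac12\lim_{x\to-\infty}\big(|\Phi|^2+(\gamma-1)|\Omega|^2\big)\\
&+\int P|\varphi'|^2+\frac{3-\gamma}2\int hP|\varphi|^2
+(\gamma-1)\int\frac hP|\Omega|^2 ,
\end{aligned}
\end{equation}
in which the first integral is absent if $\re\lambda=0$. For $1<\gamma\le3$ every
term is nonnegative. Hence $\varphi'=0$ and $\Omega=0$. Decay at $+\infty$ gives
$\Psi=0$, and the second equation then gives $\Phi'=0$. So $y=0$, and
$D(\lambda)\ne0$.

\medskip
{\it The origin.} We follow the calculation of \cite{GZ}. By \eqref{flux},
$(\mathsf F,\hat u)$ are linear coordinates on the four-dimensional phase space.
For $\lambda$ near $0$, the outgoing solutions at $+\infty$ are spanned by an
exponentially decaying mode $y_+$. At $-\infty$ they are spanned by an
exponentially decaying mode $y_-$ and two slow modes $y_1,y_2$.

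At $\lambda=0$ we may take $y_\pm=(\bar v,\bar u,\bar E)'$. There $y_1,y_2$ tend at
$-\infty$ to the eigenvectors $r_1,r_2$ with speeds $-1-c_-$ and $-1$, so their
fluxes are the constants $-(1+c_-)r_1$ and $-r_2$. Integrating \eqref{flux}, we find
that at $x=0$ the fluxes of $y_\pm$ are $O(\lambda)$. Their difference is
$\lambda\mathsf j+O(\lambda^2)$, where $\mathsf j$ is the jump of $(v,u,E)$ across the
shock. Subtracting the column of $y_-$ from that of $y_+$, we obtain, up to a
nonzero factor,
\[
D(\lambda)=\lambda\,\bar u'(0)\det(r_1,r_2,\mathsf j)+O(\lambda^2).
\]

Here $\bar u'(0)\neq0$. The plane spanned by $r_1$ and $r_2$ is the kernel of
\[
\hat p+c_-\hat u=\frac{(\gamma-1)\hat E-p_-\hat v}{v_-}+c_-\hat u .
\]
The Rankine--Hugoniot conditions give $\mathsf j=(v_+-v_-)(1,-1,-p_+)$. On this
vector the functional takes the value
\[
-(v_+-v_-)\Big(\frac{(\gamma-1)p_++p_-}{v_-}+c_-\Big)\ne0 .
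\]
Thus $D'(0)\ne0$, and ($\mathcal D$) holds. The last assertion of Theorem
\ref{t:gas} is \eqref{scatter}, written in the original frame, where the
undamped mode is at rest.\hfill$\square$

\end{document}
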